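\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\odd}{\mathbf{1}_{\{N\,\mathrm{odd}\}}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\DeclareMathOperator*{\Res}{Res}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A uniform expansion for real eigenvalues]{A uniform large $N$ expansion for the real eigenvalues of the elliptic Ginibre ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

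\subjclass[2020]{Primary 60B20; Secondary 41A60, 33C45}
\keywords{Elliptic real Ginibre ensemble, real eigenvalues, spectral moments, linear statistics, uniform asymptotic expansions}

\begin{abstract}
We expand to all orders the mean of a smooth linear statistic of the real eigenvalues of an $N\times N$ elliptic real Ginibre matrix. The coefficients are explicit, $N$ may have either parity, and the error bound is uniform over the whole range $-1<\tau\le1$ of the asymmetry parameter. One formula thus covers the real Ginibre ensemble, the GOE, the almost symmetric and almost antisymmetric transitions, and all intermediate scales. For $0\le\tau\le1$ and test functions of exponential type, the series, with an exponentially small parity term removed, converges to the exact value for every $N$. For fixed $\tau$ we obtain every coefficient in the expansion of the spectral moments, for all complex orders at which they exist. The proofs rest on a closed form for the generating function in $N$ of the Laplace transform of the real density.
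\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
The large $N$ expansion of the mean spectral density is well understood for the Gaussian Hermitian ensembles. The normalised GUE moments are polynomials in $1/N^2$, and Harer and Zagier \cite{HZ86} encoded them in the function $((1+q)/(1-q))^N$. Haagerup and Thorbj{\o}rnsen \cite{HT12} extended the expansion to smooth test functions. For suitable entire test functions it converges, as shown by Kopelevitch \cite{Ko18} for the GUE and by Naprienko \cite{Na18} for the GOE and GSE.

This paper develops the corresponding theory for the real eigenvalues of
\begin{equation}\label{model}
X=\frac{\sqrt{1+\tau}}{2}\,(G+G^T)+\frac{\sqrt{1-\tau}}{2}\,(G-G^T),\qquad -1<\tau\le 1,
\end{equation}
where $G$ is an $N\times N$ matrix of independent standard real Gaussians. This is the elliptic real Ginibre ensemble. It is the real Ginibre ensemble at $\tau=0$ and the GOE at $\tau=1$, and it becomes antisymmetric as $\tau\to-1$. Denote the real eigenvalues by $\lambda_1,\dots,\lambda_{\mathcal N_\R}$ and their mean density by $\rho_N$. We study
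\begin{equation}
L_N(f):=\E\sum_{j=1}^{\mathcal N_\R} f\Big(\frac{\lambda_j}{(1+\tau)\sqrt N}\Big),\qquad
M_{2p,N}:=\E\sum_{j=1}^{\mathcal N_\R}|\lambda_j|^{2p}.
\end{equation}
As $\tau$ decreases, $\E\mathcal N_\R$ passes from order $N$ through order $\sqrt N$ to order $1$. No single series in powers of $N$ can therefore describe all values of $\tau$.

\subsection{Some known results}
For $\tau=0$, Edelman, Kostlan and Shub \cite{EKS94} found $\rho_N$, its generating function in $N$, and the expansion of $\E\mathcal N_\R$. Byun and Forrester \cite[Theorem 1.1]{BF24} proved, again for $\tau=0$, that for integers $p\ge0$
\begin{equation}\label{BF}
N^{-p}M_{2p,N}=\sqrt{\frac{2N}{\pi}}\bigg(\frac1{2p+1}+\sum_{k=1}^{m-1}\frac{b_{k,p}}{N^k}+{\rm O}(N^{-m})\bigg)+\frac12+\sum_{k=1}^{p-1}\frac{c_{k,p}}{N^k}.
\end{equation}
They give $b_{k,p}$ in closed form for $p=0,1$, and reach larger $p$ through a recurrence. They also derive a formal expansion of the smoothed density.

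The expansions known for $\tau>0$, apart from the GOE, assume that $N$ is even. Byun, Kang, Lee and Lee \cite{BKLL23} used a residue formula to expand $\E\mathcal N_\R$, the case $p=0$, to all orders. They did so separately for fixed $\tau\in[0,1)$ and for $\tau=1-\alpha^2/N$, and in the second regime they proved the limiting density predicted by Efetov \cite{Ef97}. Byun and Lee \cite{BL23} found the first finite size corrections to the pointwise density in the bulk and at the edge. Byun \cite{By23} obtained an eleven-term recurrence for the moments and recorded their leading order in the two regimes, leaving more precise expansions open. Almost antisymmetric matrices were considered in \cite{GPT16}; we know of no expansion in that regime.

These works on $\tau>0$ start from the following result. Define scaled Hermite polynomials $H_k$ and functions $\varphi_k$ by
\[
\sum_{k\ge0}H_k(x)\frac{t^k}{k!}=e^{xt-\tau t^2/2},\qquad w(x)=e^{-x^2/(2(1+\tau))},\qquad \varphi_k=wH_k .
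\]
Forrester and Nagao \cite{FN08} showed that for even $N$ and $0<\tau<1$
\begin{equation}\label{FN}
\rho_N(x)=\frac1{\sqrt{2\pi}}\sum_{k=0}^{N-2}\frac{\varphi_k(x)^2}{k!}+\frac{\varphi_{N-1}(x)}{\sqrt{2\pi}\,(1+\tau)(N-2)!}\int_0^x\varphi_{N-2}(x')\,dx' .
\end{equation}
We also need Mehler's formula \cite[Eq.~(18.18.28)]{NIST}. For $|\tau z|<1$ it reads
\begin{equation}\label{Mehler}
\sum_{k\ge0}\frac{z^k}{k!}\varphi_k(x)\varphi_k(x')=\frac{1}{\sqrt{1-\tau^2z^2}}\exp\Big(-\frac{(x+x')^2}{4\mathsf a}-\frac{(x-x')^2}{4\mathsf b}\Big),
\end{equation}
where $\mathsf a=(1+\tau)(1+\tau z)/(1-z)$ and $\mathsf b=(1+\tau)(1-\tau z)/(1+z)$.

\subsection{New results}
Put
\begin{equation}
\delta=\frac{1-\tau}{1+\tau},\qquad \kappa=2N\delta,\qquad \omega=\frac{\delta}{2N}.
\end{equation}
The almost symmetric regime is $\kappa\asymp1$, and the almost antisymmetric regime is $\omega\asymp1$. For $r>0$ introduce a bulk, an edge and a parity measure,
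\begin{equation}\label{measures}
\begin{split}
\mu^{\rm b}_r(dx)&=\frac{1}{\sqrt{\pi\kappa}}\erf\big(\sqrt{\kappa(r-x^2)}\big)\mathbf 1_{\{x^2<r\}}\,dx,\\
\mu^{\rm e}_r(dx)&=\frac{1}{4\sqrt{\pi\omega}}\big(e^{-(x-\sqrt r)^2/\omega}+e^{-(x+\sqrt r)^2/\omega}\big)\,dx,\\
\mu^{\rm p}_r(dx)&=\frac{1}{2\sqrt{\pi\omega}}\,e^{-(|x|+\sqrt r)^2/\omega}\,dx .
\end{split}
\end{equation}
At $\tau=1$ these are understood as limits: $\mu_r^{\rm b}$ has density $\frac2\pi\sqrt{r-x^2}$, $\mu_r^{\rm e}$ has mass $\frac14$ at each of $\pm\sqrt r$, and $\mu_r^{\rm p}=0$. Let $Z_1,Z_2$ be independent, with densities $\pi^{-1/2}e^{-x^2}$ and $|x|e^{-x^2}$ on $\R$. For $v\ge0$ set
\begin{equation}\label{Fdef}
\begin{split}
F^*_f(r,v)&=N\int\E f(x+\sqrt\omega Z_1+\sqrt vZ_2)\,\mu^{\rm b}_r(dx)+\int\E f(x+\sqrt vZ_1)\,\mu^{\rm e}_r(dx),\\
F_f(r,v)&=F^*_f(r,v)-(-1)^N\int\E f(x+\sqrt vZ_1)\,\mu^{\rm p}_r(dx).
\end{split}
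\end{equation}
Finally, let
\begin{equation}\label{Wdef}
\begin{split}
W(s,\varepsilon)&=e^{-s}\Big(1+\frac{\varepsilon s}2\Big)^{1/\varepsilon}\Big(1-\frac{\varepsilon s}2\Big)^{1-1/\varepsilon}\\
&=\Big(1-\frac{\varepsilon s}2\Big)\exp\bigg(\sum_{j\ge1}\frac{\varepsilon^{2j}s^{2j+1}}{4^j(2j+1)}\bigg),
\end{split}
\end{equation}
and define differential operators $\mathcal D_k$, independent of $N$ and $\tau$, by
\begin{equation}\label{Ddef}
\sum_{k\ge0}\varepsilon^k\mathcal D_k=W(\partial_r,\varepsilon)\,e^{\varepsilon^2\partial_r\partial_v/4}.
\end{equation}
Thus $\mathcal D_0=1$, $\mathcal D_1=-\frac12\partial_r$ and $\mathcal D_2=\frac1{12}\partial_r^3+\frac14\partial_r\partial_v$. Derivatives at $v=0$ are one-sided.

\begin{thm}\label{T1}
Let $m\ge1$ be an integer, $A\ge0$ and $d=\lceil 3m/2\rceil+4$. There is a constant $C$, depending only on $m$ and $A$, such that for all $\tau\in(-1,1]$, all $N\ge8+(2+A)^2$ and all $f\in C^d(\R)$ with $\|f\|<\infty$,
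\begin{equation}\label{main}
\bigg|L_N(f)-\sum_{k=0}^{m-1}\frac{\mathcal D_kF_f(1,\omega)}{N^k}\bigg|\le \frac{C\,\Lambda\,\|f\|}{N^{m}},\qquad \Lambda:=1+\frac{N}{\sqrt{1+\kappa}} .
\end{equation}
Here $\|f\|=\max_{0\le j\le d}\sup_{x}\ell^j|f^{(j)}(x)|e^{-A|x|/\ell}$ and $\ell=\sqrt{1+\omega}$.
\end{thm}

By Corollary \ref{C2} below, $\Lambda$ is comparable to $1+\E\mathcal N_\R$. The length $\ell$ is the width of the rescaled real spectrum, and it stays bounded unless $N(1+\tau)\to0$. Each monomial $\partial_r^i\partial_v^j$ in $\mathcal D_k$ satisfies $i+2j\le3k/2$, which accounts for the number of derivatives required of $f$. We have not optimised the additive constant in $d$.

For $\tau\ge0$ the parity term is exponentially small in $N$. Once it is removed, the expansion becomes an identity.

\begin{thm}\label{T2}
Let $0\le\tau\le1$ and $N\ge1$. Let $f$ be an entire function of exponential type, for instance a polynomial. Then
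\begin{equation}\label{conv}
L_N(f)=\sum_{k=0}^\infty\frac{\mathcal D_kF^*_f(1,\omega)}{N^k},
\end{equation}
and the series converges absolutely.
\end{thm}

In particular, the moments in \eqref{BF} are given exactly by a convergent series. Its coefficients retain a dependence on $N$ through $\kappa$ and $\omega$. We make no claim of convergence for $\tau<0$.

For fixed $\tau$ the dependence on $\kappa$ and $\omega$ can be expanded as well. Let
\begin{equation}
\Psi(B)={}_1F_1(1;\tfrac12;B)=\sum_{k\ge0}\frac{B^k}{(\frac12)_k},
\end{equation}
and define polynomials $\mathsf P_k(s,\eta)=\sum_{i,j}\mathsf P_k^{ij}s^i\eta^{2j}$ and $\mathsf Q_k(s,\eta)=\sum_{i,j}\mathsf Q_k^{ij}s^i\eta^{2j}$ by
\begin{equation}\label{PQ}
\begin{split}
\sum_{k\ge0}\varepsilon^k\mathsf P_k&=W(s,\varepsilon)\Big(1+\frac{\varepsilon s}{2\delta}\Big)^{-1/2}e^{\varepsilon\delta\eta^2/8}\,\Psi\Big(\frac{\varepsilon\delta\eta^2}8+\frac{\varepsilon^2s\eta^2}{16}\Big),\\
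\sum_{k\ge0}\varepsilon^k\mathsf Q_k&=W(s,\varepsilon)\exp\Big(\frac{\varepsilon\delta\eta^2}4+\frac{\varepsilon^2s\eta^2}{16}\Big).
\end{split}
\end{equation}
For $\Phi$ smooth near $1$, write $\mathsf P_k[\Phi]=\sum_{i,j}\mathsf P_k^{ij}\,\partial_r^i\big(\Phi^{(2j)}(\sqrt r)\big)\big|_{r=1}$, and similarly for $\mathsf Q_k$.

\begin{cor}\label{C1}
Fix $\tau\in(-1,1)$ and $m\ge1$. Let $f$ be $C^\infty$ near $\pm1$, with $\int|f(x)|e^{-A|x|}dx<\infty$ for some $A$, and put $\Phi(x)=\int_{-x}^xf$. Then
\begin{equation}\label{fixed}
L_N(f)=\sqrt{\frac{N}{2\pi\delta}}\sum_{k=0}^{m-1}\frac{\mathsf P_k[\Phi]}{N^k}+\frac14\sum_{k=0}^{m-1}\frac{\mathsf Q_k[\Phi']}{N^k}+{\rm O}(N^{1/2-m}).
\end{equation}
In particular, for every complex $p$ with $\re p>-\frac12$,
\begin{equation}\label{moments}
\frac{M_{2p,N}}{(1+\tau)^{2p}N^p}=\sqrt{\frac{2N}{\pi\delta}}\sum_{k=0}^{m-1}\frac{b_{k,p}}{N^k}+\sum_{k=0}^{m-1}\frac{c_{k,p}}{N^k}+{\rm O}(N^{1/2-m}),
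\end{equation}
where, with $x^{\underline n}=x(x-1)\cdots(x-n+1)$,
\[
b_{k,p}=\frac1{2p+1}\sum_{i,j}\mathsf P_k^{ij}\,(2p+1)^{\underline{2j}}\,(p-j+\tfrac12)^{\underline i},\qquad
c_{k,p}=\frac12\sum_{i,j}\mathsf Q_k^{ij}\,(2p)^{\underline{2j}}\,(p-j)^{\underline i}.
\]
\end{cor}

The case $f=1$ of Theorem \ref{T1} gives the following, where $I_0$ and $I_1$ are modified Bessel functions.

\begin{cor}\label{C2}
As $N\to\infty$, uniformly in $\tau\in(-1,1]$,
\begin{equation}\label{count}
\E\mathcal N_\R=e^{-\kappa/2}\Big((N-\tfrac12)I_0(\tfrac\kappa2)+NI_1(\tfrac\kappa2)\Big)+\frac12-\frac{(-1)^N}2\erfc\Big(\frac1{\sqrt\omega}\Big)+{\rm O}\Big(\frac1N\Big).
\end{equation}
\end{cor}

All of these results come from one exact formula. At $\tau=y=0$ it reduces to the generating function for $\E\mathcal N_\R$ in \cite{EKS94}. At $y=0$ with $N$ even it corresponds to the residue formula of \cite{BKLL23}.

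\begin{thm}\label{T3}
For $N\ge1$, $\tau\in(-1,1]$ and $y\in\C$,
\begin{equation}\label{exact}
\E\sum_{j=1}^{\mathcal N_\R}e^{y\lambda_j/(1+\tau)}=\odd\,\mathcal E_N(y)+[z^N]\,\mathcal G(z,y),
\end{equation}
where $\mathcal E_N(y)=e^{(\delta-1)y^2/4}\,{}_1F_1(\frac N2;\frac12;\frac{y^2}2)$ and
\begin{multline*}
\mathcal G(z,y)=\frac{z^2}{1-z^2}\sqrt{\frac{2(1+\tau)}{(1-z)(1-\tau z)}}\\
\times\exp\Big(\frac{y^2(1+\tau z)}{4(1+\tau)(1-z)}\Big)\,\Psi\Big(\frac{y^2(1-\tau z)}{4(1+\tau)(1+z)}\Big).
\end{multline*}
\end{thm}

Its proof needs a form of \eqref{FN} that holds for both parities. Methods for odd $N$ are well established \cite{Si07,FM09}, and we include the short derivation for completeness.

\begin{prop}\label{P1}
For all $N\ge1$ and $\tau\in(-1,1]$,
\begin{equation}\label{density}
\begin{split}
\rho_N(x)={}&\frac1{\sqrt{2\pi}}\sum_{k=0}^{N-2}\frac{\varphi_k(x)^2}{k!}-\frac{\varphi_{N-1}(x)}{\sqrt{2\pi}\,(1+\tau)(N-2)!}\int_x^\infty\varphi_{N-2}(x')\,dx'\\
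&+\frac{\varphi_{N-1}(x)}{\sqrt{1+\tau}\;2^{N/2}\,\Gamma(N/2)},
\end{split}
\end{equation}
where the first two terms are absent for $N=1$.
\end{prop}

Section \ref{S2} contains the proofs. Those of Theorem \ref{T3} and Proposition \ref{P1} come last and use nothing from the earlier subsections. Section \ref{S3} specialises the results to the individual regimes and compares them with earlier expansions.

\section{Proofs}\label{S2}

\subsection{Proof of Theorem \ref{T1}}
We first treat $f(x)=e^{\eta x}$. For this $f$ write $u_N(\eta)$, $F_\eta$, $F^*_\eta$ in place of $L_N(f)$, $F_f$, $F_f^*$, and put $y=\eta/\sqrt N$, so that $u_N(\eta)$ is the left side of \eqref{exact}. All powers have their principal values. Comparing power series gives
\begin{equation}\label{Psi}
\Psi(B)=1+B\int_0^1\frac{e^{uB}\,du}{\sqrt{1-u}},\qquad \int_\R e^{\eta x}|x|e^{-x^2/V}dx=V\,\Psi\Big(\frac{V\eta^2}4\Big)\quad(V>0).
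\end{equation}
In particular $\E e^{\eta\sqrt vZ_2}=\Psi(v\eta^2/4)$, while $\E e^{\eta\sqrt vZ_1}=e^{v\eta^2/4}$.

\medskip\noindent\emph{Step 1: a contour integral.}
Substitute $z=(1-q)/(1+q)$ in Cauchy's formula. Since
\[
\frac{1+\tau z}{(1+\tau)(1-z)}=\frac{q^{-1}+\delta}2,\qquad \frac{1-\tau z}{(1+\tau)(1+z)}=\frac{q+\delta}2,
\]
we obtain
\[
[z^N]\,\mathcal G=\frac1{4\pi i}\oint\frac{(1+q)^N(1-q)^{1-N}}{q^{3/2}(q+\delta)^{1/2}}\,e^{y^2(q^{-1}+\delta)/8}\,\Psi\Big(\frac{y^2(q+\delta)}8\Big)\,dq ,
\]
taken clockwise around $q=1$. The integrand is holomorphic off $(-\infty,0]\cup\{1\}$. Let $\gamma$ be a path in the unit disc from $e^{-i\theta}$ to $e^{i\theta}$, $0<\theta<\pi$, which meets the real axis once, at a point of $(0,1)$. Deform the contour into $\gamma$ followed by its image under $q\mapsto1/q$. After the substitution $q\mapsto1/q$, the second piece is
\[
\frac{(-1)^N}{4\pi i}\int_\gamma\frac{(1+q)^N(1-q)^{1-N}}{q\,(1+\delta q)^{1/2}}\,e^{y^2(q+\delta)/8}\,\Psi\Big(\frac{y^2(q^{-1}+\delta)}8\Big)\,dq .
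\]
Now put $s=2Nq$, so that $(1+q)^N(1-q)^{1-N}=e^sW(s,1/N)$. Define
\begin{align*}
g_1(s,\varepsilon)&=Ns^{-3/2}(s+\kappa)^{-1/2}\,e^{\eta^2/(4s)}\,e^{\omega\eta^2/4}\,\Psi\Big(\frac{\omega\eta^2}4+\frac{\varepsilon^2s\eta^2}{16}\Big),\\
g_2(s,\varepsilon)&=\tfrac12s^{-1}(1+\omega s)^{-1/2}\,\Psi\Big(\frac{\omega\eta^2}4+\frac{\eta^2}{4s}\Big)\,e^{\omega\eta^2/4+\varepsilon^2s\eta^2/16},\\
g_3(s,\varepsilon)&=s^{-1}\,\Psi\Big(\frac{\eta^2}{4s}\Big)\,e^{\omega\eta^2/2+\varepsilon^2s\eta^2/16}.
\end{align*}
Here $N,\kappa,\omega,\eta$ are parameters, held fixed when $\varepsilon$ varies. Theorem \ref{T3} becomes
\begin{equation}\label{loops}
u_N(\eta)=\odd\,\mathcal E_N(y)+\frac1{2\pi i}\int_{2N\gamma}e^sW(s,\tfrac1N)\big(g_1+(-1)^Ng_2\big)(s,\tfrac1N)\,ds .
\end{equation}
The first term has a representation of the same kind.

\begin{lem}\label{L1}
We have
\[
\mathcal E_N(y)=2\Res_{s=0}e^sW(s,\tfrac1N)\,g_2(s,\tfrac1N)=\Res_{s=0}e^sW(s,\tfrac1N)\,g_3(s,\tfrac1N).
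\]
\end{lem}

\begin{proof}
Let
\[
T(q,v)=q^{-1}(1+vq)^{-1/2}e^{-y^2v/8}\,\Psi\big(y^2(q^{-1}+v)/8\big).
\]
The two expressions are the values at $v=\delta$ and $v=0$ of
\begin{equation}\label{resT}
e^{\delta y^2/4}\Res_{q=0}\,(1+q)^N(1-q)^{1-N}e^{y^2q/8}\,T(q,v).
\end{equation}
We have $e^{y^2v/8}T=\sum_k(y^2/8)^kq^{-1-k}(1+vq)^{k-1/2}/(\frac12)_k$, and
\[
\binom{k-1/2}{j}=\frac{(\frac12)_k}{j!\,(\frac12)_{k-j}}\qquad(0\le j\le k).
\]
Hence the principal part of $T$ at $q=0$ is $q^{-1}\Psi(y^2/(8q))$, whatever the value of $v$. So $T(q,v)-T(q,0)$ is jointly holomorphic near $q=0$, and \eqref{resT} is unchanged if $v$ is replaced by $2+q$. With this choice $1+vq=(1+q)^2$. The substitution $\zeta=4q/(1+q)^2$ then turns \eqref{resT} into
\[
e^{(\delta-1)y^2/4}\Res_{\zeta=0}\,(1-\zeta)^{-N/2}\,\Psi\Big(\frac{y^2}{2\zeta}\Big)\frac{1}\zeta=e^{(\delta-1)y^2/4}\sum_{k\ge0}\frac{(\frac N2)_k}{k!\,(\frac12)_k}\Big(\frac{y^2}2\Big)^k .\qedhere
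\]
\end{proof}

\noindent\emph{Step 2: the coefficients.}
For a family of measures $\mu_r$ write $\widetilde\mu(s)=\int_0^\infty e^{-rs}\int e^{\eta x}\mu_r(dx)\,dr$, where $s>0$. We claim that
\begin{equation}\label{Laplace}
\begin{gathered}
\widetilde\mu^{\,\rm b}=s^{-3/2}(s+\kappa)^{-1/2}e^{\eta^2/(4s)},\qquad
\widetilde\mu^{\,\rm e}=\frac{e^{\omega\eta^2/4}}{2s}\,\Psi\Big(\frac{\eta^2}{4s}\Big),\\
\widetilde\mu^{\,\rm e}-\widetilde\mu^{\,\rm p}=\frac{1}{2s\sqrt{1+\omega s}}\,\Psi\Big(\frac{\omega\eta^2}4+\frac{\eta^2}{4s}\Big).
\end{gathered}
\end{equation}
The first formula follows from $\int_0^\infty e^{-su}\erf(\sqrt{\kappa u})\,du=\sqrt\kappa/(s\sqrt{s+\kappa})$ and a Gaussian integral. The second follows from $\int e^{\eta x}\mu_r^{\rm e}(dx)=\frac12e^{\omega\eta^2/4}\cosh(\eta\sqrt r)$. For the third, when $\omega>0$ the density of $\mu_r^{\rm e}-\mu_r^{\rm p}$ is
\[
\frac{1}{2\sqrt{\pi\omega}}\,e^{-(x^2+r)/\omega}\sinh\Big(\frac{2|x|\sqrt r}{\omega}\Big).
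\]
Its Laplace transform in $r$ is $\frac12|x|(1+\omega s)^{-3/2}e^{-x^2/V}$ with $V=\omega+1/s$, and \eqref{Psi} applies. When $\omega=0$ the third formula is the second.

Put $R=1+|\eta|$. Let $\mathcal C$ be the positively oriented boundary of the half-strip $\{\re s\le1,\ |\im s|\le2R\}$. The transforms \eqref{Laplace} are holomorphic off $(-\infty,0]$ and are ${\rm O}(1/|s|)$ outside the half-strip. The Bromwich line can therefore be bent onto $\mathcal C$, which gives
\begin{equation}\label{Feta}
F_\eta(r,v)=\frac1{2\pi i}\int_{\mathcal C}e^{rs}\Big(Ne^{\omega\eta^2/4}\,\Psi\Big(\frac{v\eta^2}4\Big)\widetilde\mu^{\,\rm b}+e^{v\eta^2/4}\big(\widetilde\mu^{\,\rm e}-(-1)^N\widetilde\mu^{\,\rm p}\big)\Big)\,ds .
\end{equation}
Note that $\widetilde\mu^{\,\rm e}-(-1)^N\widetilde\mu^{\,\rm p}=(-1)^N(\widetilde\mu^{\,\rm e}-\widetilde\mu^{\,\rm p})+2\cdot\odd\widetilde\mu^{\,\rm e}$. Under the integral sign, the operator \eqref{Ddef} multiplies by $W(s,\varepsilon)$ and shifts $v$ by $\varepsilon^2s/4$. Hence, if
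\[
h(s,\varepsilon):=e^sW(s,\varepsilon)\big(g_1+(-1)^Ng_2+\odd\,g_3\big)(s,\varepsilon)=\sum_{k\ge0}h_k(s)\,\varepsilon^k,
\]
then
\begin{equation}\label{coeff}
\mathcal D_kF_\eta(1,\omega)=\frac1{2\pi i}\int_{\mathcal C}h_k(s)\,ds .
\end{equation}

\medskip\noindent\emph{Step 3: the remainder.}

\begin{prop}\label{P2}
Let $m\ge0$, $|\re\eta|\le A$ and $N\ge8+(1+A)^2$. Then, with $C$ depending only on $m$ and $A$,
\[
\bigg|u_N(\eta)-\sum_{k<m}\frac{\mathcal D_kF_\eta(1,\omega)}{N^k}\bigg|\le C\,\Lambda\,e^{\omega(\re\eta)^2}\,\frac{R^{3m/2+2}}{N^m}.
\]
\end{prop}

\begin{proof}
Write $\eta=a+i\xi$, $\sigma=|\re s|$ and $\Theta=\Lambda e^{\omega a^2}$. On $\mathcal C$ we have $1\le|s|\le2R+\sigma$, and the following three bounds hold.

(a) $\re(\eta^2/(4s))\le\sigma/16+C$. On the vertical side, $\re(\eta^2/s)\le a^2$, because $2a\xi\im s\le\xi^2+a^2(\im s)^2$. On the horizontal sides $|s|\ge2|\eta|$, so $\re(\eta^2/s)\le\sigma/4+|a|$.

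(b) $|s+\kappa|\ge(1+\kappa)/(3|s|)$ and $|1+\omega s|\ge1/(3|s|)$. Indeed, for $c\ge0$ we have $|s+c|\ge1$, so $1+c\le1+|s|+|s+c|\le3|s||s+c|$. Take $c=\kappa$ and $c=1/\omega$.

(c) $|e^{\omega\eta^2/4}\Psi(\omega\eta^2/4+B)|\le Ce^{\omega a^2}(1+|B|)e^{\max(\re B,0)}$ for all $B\in\C$. This follows from $|\Psi(B)|\le1+2|B|e^{\max(\re B,0)}$, which is read off from \eqref{Psi}, together with
\[
\omega|\eta|^2|e^{\omega\eta^2/4}|=\omega|\eta|^2e^{-\omega|\eta|^2/4}e^{\omega a^2/2}\le2e^{\omega a^2/2}.
\]

Put $B=\varepsilon^2s\eta^2/16$ and $K(s)=|s|^{-1/2}(1+R^2/|s|)$. By (a)--(c),
\begin{equation}\label{gbound}
|g_j(s,\varepsilon)|\le C\,\Theta K(s)\,e^{\sigma/16}(1+|B|)e^{|B|},\qquad s\in\mathcal C,\quad j=1,2,3 .
\end{equation}
Let $\varepsilon_0=(R+|s|)^{-3/2}$. For $|\varepsilon|\le\varepsilon_0$, each of $|\varepsilon s|$, $|\varepsilon^2s^3|$ and $|B|$ is at most $1$. So $W$ is holomorphic and bounded there, and
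\begin{equation}\label{Mbound}
|h(s,\varepsilon)|\le \mathcal M(s):=C\,\Theta K(s)\,e^{-\sigma/9}.
\end{equation}
Cauchy's inequalities give $|h_k(s)|\le\mathcal M(s)\varepsilon_0^{-k}$. Moreover, for $0\le k\le m$,
\begin{equation}\label{Mint}
\int_{\mathcal C}\mathcal M(s)\,\varepsilon_0^{-k}\,|ds|\le C\,\Theta R^{3k/2+2}.
\end{equation}

Suppose first that $R^3\le N^2$. Then $2R\le N$, and in \eqref{loops} we may take $2N\gamma=\mathcal C_N:=\mathcal C\cap\{|s|\le2N\}$. Compute the last residue in Lemma \ref{L1} over $\mathcal C_N$, closed up by the arc $\{|s|=2N,\ \re s<0,\ |\im s|\le2R\}$. On this arc $|e^sW(s,\frac1N)|\le2\tan^N(\pi/12)$, while $|\eta^2/(4s)|$ and $|B|$ are at most $N/32$. Since $e^{1/16}\tan(\pi/12)<1/3$, we get
\begin{equation}\label{uN}
u_N(\eta)=\frac1{2\pi i}\int_{\mathcal C_N}h(s,\tfrac1N)\,ds+{\rm O}(\Theta\,3^{-N}).
\end{equation}
On $\mathcal C_N$, the identity
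\[
\Big|\frac{2N+s}{2N-s}\Big|^2=1+\frac{8N\re s}{|2N-s|^2}
\]
and the bound $|2N-s|\le4N$ show that $|e^sW(s,\frac1N)|\le Ce^{-\sigma/4}$. Also, at $\varepsilon=1/N$ we have $|B|\le R^2(2R+\sigma)/(16N^2)\le(2+\sigma)/16$. By \eqref{gbound}, the bound \eqref{Mbound} therefore holds at $\varepsilon=1/N$ for $s\in\mathcal C_N$ too, after enlarging $C$. It follows that on all of $\mathcal C$
\[
\Big|\mathbf 1_{\mathcal C_N}(s)\,h(s,\tfrac1N)-\sum_{k<m}\frac{h_k(s)}{N^k}\Big|\le C\,\mathcal M(s)\,(N\varepsilon_0)^{-m}.
\]
Indeed, if $N\varepsilon_0\ge2$, then $s\in\mathcal C_N$ and the left side is the tail of the Taylor series. If $N\varepsilon_0<2$, each term on the left obeys the bound separately. Integrating and using \eqref{coeff}, \eqref{Mint} and \eqref{uN} proves the claim.

Now suppose that $R^3>N^2$. Then $|u_N(\eta)|\le u_N(a)\le C\Theta$, by the case just treated with $m=0$ and $\eta=a$. By \eqref{coeff} and \eqref{Mint}, the $k$th term of the sum is at most $C\Theta R^2(R^{3/2}/N)^k$. Since $R^{3/2}/N>1$, all of these quantities obey the stated bound.
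\end{proof}

\noindent\emph{Step 4: general test functions.}
By a fixed smooth partition of unity, write $f(\ell x)=f_+(x)+f_-(x)$, with $f_+$ supported in $[-1,\infty)$ and $f_-$ in $(-\infty,1]$. The functions $f_\pm(x)e^{\mp(A+1)x}$ and their first $d$ derivatives have $L^1$ norm at most $C\|f\|$. Fourier inversion gives
\[
f(x)=\sum_\pm\int_\R\phi_\pm(\xi)\,e^{\eta_\pm x}\,d\xi,\qquad \eta_\pm=\frac{\pm(A+1)+i\xi}{\ell},\qquad |\phi_\pm(\xi)|\le \frac{C\|f\|}{(1+|\xi|)^{d}}.
\]
By Fubini's theorem, $L_N(f)$ and $F_f$ are the same superpositions of $u_N(\eta_\pm)$ and $F_{\eta_\pm}$.

We may apply $\mathcal D_k$, $k<m$, under the $\xi$-integral. To see this, fix $N$ and $\tau$, and let $(r,v)$ be near $(1,\omega)$ with $v\ge0$. By \eqref{Psi}, each derivative of $\Psi$ is ${\rm O}((1+|B|)e^{\max(\re B,0)})$. So \eqref{Feta}, (a) and (b) give $\partial_r^i\partial_v^jF_{\eta_\pm}={\rm O}(R^{i+2j+3})$. This is integrable against $\phi_\pm$ when $i+2j\le3(m-1)/2$.

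Finally, $\omega(\re\eta_\pm)^2\le(A+1)^2$ and $d-(3m/2+2)\ge2$. Integrating Proposition \ref{P2}, with $A+1$ in place of $A$, against $|\phi_\pm|$ gives \eqref{main}. \hfill$\square$

\subsection{Proof of Theorem \ref{T2}}
An entire function of exponential type can be written as $\oint\phi(\eta)e^{\eta x}d\eta$ over a circle, with $\phi$ continuous (a multiple of its Borel transform). It therefore suffices to treat $f(x)=e^{\eta x}$, with bounds that are locally uniform in $\eta$.

Since $\delta\le1$, the function $g_2$ is holomorphic in $0<|s|<2N$, and $g_1$ is holomorphic in $\{|s|<2N\}\setminus[-\kappa,0]$. Both integrands in \eqref{loops} are bounded near $s=-2N$, owing to the factor $(1+q)^N$. Let $\theta\to\pi$. By Lemma \ref{L1}, the integral of $g_2$ contributes $\frac12(-1)^N\mathcal E_N$. As $\odd+\frac12(-1)^N=\frac12$, a second use of Lemma \ref{L1} gives
\begin{equation}\label{closed}
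u_N(\eta)=\frac1{2\pi i}\oint_{\mathcal C^*}e^sW(s,\tfrac1N)\big(g_1+\tfrac12g_3\big)(s,\tfrac1N)\,ds .
\end{equation}
Here $\mathcal C^*$ is the circle $|s|=N$, together with the two sides of $[-\kappa,-N]$ if $\kappa>N$. The singularity at $s=-\kappa$ is integrable.

By \eqref{Feta} without $\widetilde\mu^{\,\rm p}$, the number $\mathcal D_kF^*_\eta(1,\omega)$ is $(2\pi i)^{-1}$ times the integral over $\mathcal C$ of the coefficient of $\varepsilon^k$ in $e^sW(g_1+\frac12g_3)$. This coefficient is holomorphic off $[-\kappa,0]$, so $\mathcal C$ can be collapsed onto $\mathcal C^*$. It remains to justify summing under the integral sign at $\varepsilon=1/N$.

Put $\varepsilon=\zeta/N$ and $s=2Nq$. For a power series in $\zeta$, let $\|\cdot\|_1$ be the sum of the moduli of its coefficients; this norm is submultiplicative. The factors of $g_1$ and $g_3$ that depend on $\zeta$ are entire, so their norms are bounded on $\mathcal C^*$. For $|q|=\frac12$, the function $W$ is holomorphic in $|\zeta|<2$, so $\|W\|_1$ is bounded. For $-1\le q\le-\frac12$, use $\frac2{2j+1}=\frac1j-\frac1{j(2j+1)}$ in \eqref{Wdef} to write
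\[
W=(1-\zeta q)\,(1-\zeta^2q^2)^{N|q|}\exp\bigg(N|q|\sum_{j\ge1}\frac{(\zeta q)^{2j}}{j(2j+1)}\bigg).
\]
The three factors have norms at most $2$, $2^{N+1}$ and $e^N$. For the second, split $N|q|$ into its integer and fractional parts and use $\sum_j|\binom cj|\le2$ for $0\le c<1$. Thus $\|W\|_1$ is bounded on all of $\mathcal C^*$, and Fubini's theorem gives \eqref{conv} with absolute convergence. \hfill$\square$

\subsection{Proof of Corollary \ref{C1}}
Here $\delta\in(0,\infty)$ is fixed, so $\Lambda={\rm O}(\sqrt N)$.

First let $f\in C_c^\infty(\R)$, and take $\eta$ purely imaginary. Near $r=1$, the density of $\mu_r^{\rm p}$ and each of its $r$-derivatives have $L^1$ norm ${\rm O}(e^{-cN})$. So $F_\eta$ may be replaced by
\begin{multline*}
F_\eta^*(r,v)=\sqrt{\frac N{2\delta}}\;e^{\omega\eta^2/4}\,\Psi\Big(\frac{v\eta^2}4\Big)\frac1{2\pi i}\int_{\mathcal C}\frac{e^{rs+\eta^2/(4s)}}{s^{3/2}(1+s/\kappa)^{1/2}}\,ds\\
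+\frac12e^{(v+\omega)\eta^2/4}\cosh(\eta\sqrt r).
\end{multline*}
Apply $\mathcal D_k$ at $(1,\omega)$, and expand in $1/\kappa=1/(2\delta N)$ and $\omega=\delta/(2N)$ by Taylor's formula. By \eqref{Psi} and by (a) and (b) in the proof of Proposition \ref{P2}, the remainders are ${\rm O}(N^{1/2-m})$ times a power of $R$. As in \eqref{Laplace},
\[
\frac1{2\pi i}\int_{\mathcal C}e^{rs+\eta^2/(4s)}s^{-3/2}\,ds=\frac1{\sqrt\pi}\int_{-\sqrt r}^{\sqrt r}e^{\eta x}\,dx .
\]
Collecting powers of $1/N$ produces the polynomials \eqref{PQ}, with $s$ acting as $\partial_r$. Together with Proposition \ref{P2}, this is \eqref{fixed} for $e^{\eta x}$, with an error that grows polynomially in $|\eta|$. Fourier inversion gives \eqref{fixed} for $f\in C_c^\infty(\R)$.

By a cutoff, it remains to treat $f$ vanishing on $\{||x|-1|<\vartheta\}$ for some $\vartheta>0$. Then $\Phi$ is constant near $1$, and every coefficient in \eqref{fixed} vanishes except $\mathsf P_0[\Phi]=\int_{-1}^1f$. It is therefore enough to show that, with $\lambda=(1+\tau)\sqrt Nx$,
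\begin{equation}\label{flat}
\rho_N(\lambda)=\frac{\mathbf 1_{\{|x|<1\}}}{\sqrt{2\pi(1-\tau^2)}}+{\rm O}\big(e^{-cN(1+x^2)}\big),\qquad ||x|-1|\ge\vartheta .
\end{equation}
(For even $N$ and $\tau\ge0$, the estimate in the bulk is in \cite{BL23}.) By \eqref{Mehler},
\begin{equation}\label{diag}
\sum_{k\ge0}z^k\frac{\varphi_k(\lambda)^2}{k!}=\frac1{\sqrt{1-\tau^2z^2}}\exp\Big(Nx^2(z-1)\frac{1+\tau}{1+\tau z}\Big).
\end{equation}
At $z=1$ the sum equals $(1-\tau^2)^{-1/2}$. For $|x|\le1-\vartheta$, take $z$ fixed and slightly larger than $1$. Then $\sum_{k\ge N-1}\varphi_k(\lambda)^2/k!$ is at most $z^{1-N}$ times \eqref{diag}, which is ${\rm O}(e^{-cN})$. For $|x|\ge1+\vartheta$, take $z$ slightly smaller than $1$. In the same way, $\sum_{k\le N-1}\varphi_k(\lambda)^2/k!={\rm O}(e^{-cNx^2})$.

This deals with the first term of \eqref{density}, and shows that $\varphi_{N-1}(\lambda)/\sqrt{(N-1)!}={\rm O}(e^{-cN(1+x^2)})$. The other two terms are this last quantity times a factor of polynomial growth in $N$. For the third term this is Stirling's formula. For the second, \eqref{diag} with $z=1-1/N$ gives $\int|\varphi_{N-2}|/\sqrt{(N-2)!}={\rm O}(\sqrt N)$. This proves \eqref{flat}, and hence \eqref{fixed}.

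For \eqref{moments}, take $f(x)=|x|^{2p}$, so that $\Phi(x)=2x^{2p+1}/(2p+1)$ for $x>0$. \hfill$\square$

\subsection{Proof of Corollary \ref{C2}}
For $f=1$,
\[
F_f(r,v)=N\mu_r^{\rm b}(\R)+\tfrac12-\tfrac12(-1)^N\erfc\big(\sqrt{r/\omega}\big).
\]
Inverting \eqref{Laplace} at $\eta=0$ gives
\[
\mu_r^{\rm b}(\R)=re^{-\kappa r/2}\big(I_0(\tfrac{\kappa r}2)+I_1(\tfrac{\kappa r}2)\big),\qquad \partial_r\,\mu_r^{\rm b}(\R)=e^{-\kappa r/2}I_0(\tfrac{\kappa r}2).
\]
The $r$-derivative of the parity term at $r=1$ is bounded uniformly in $\omega$, and $\Lambda\le N+1$. Now apply Theorem \ref{T1} with $m=2$ and $A=0$. \hfill$\square$

\subsection{Proof of Theorem \ref{T3}}
Both sides are entire in $y$, so we may take $y$ real. Put $t=y/(1+\tau)$. Since $X$ and $-X$ have the same law, $\int e^{tx}\rho_N(x)\,dx$ is even in $t$. We compute the even part of the contribution of each term of \eqref{density}.

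The generating function of the $H_k$ gives
\begin{equation}\label{phiLaplace}
\int_\R e^{tx}\varphi_k(x)\,dx=\sqrt{1+\tau}\;e^{(\delta-1)y^2/4}\int_\R u^ke^{yu-u^2/2}\,du .
\end{equation}
So the third term of \eqref{density} contributes an odd function of $y$ when $N$ is even. When $N$ is odd, expanding $e^{yu}$ shows that it contributes $\mathcal E_N(y)$.

Multiply the first two terms by $z^N$, $0<z<1$, and sum over $N\ge2$. Termwise integration is allowed, since \eqref{Mehler} gives $|\varphi_k(x)|/\sqrt{k!}\le Cz_0^{-k/2}e^{-cx^2}$ for each $z_0\in(0,1)$. Put
\[
Y=\frac{z^2}{\sqrt{2\pi}}\,\frac{\sqrt{\pi\mathsf a}}{\sqrt{1-\tau^2z^2}}\,e^{\mathsf at^2/4}.
\]
By \eqref{Mehler} with $x=x'$, the first term contributes $Y/(1-z)$.

For the second term, put $x_+=(x+x')/2$ and $x_-=(x'-x)/2$. Since $H_{k+1}=xH_k-\tau H_k'$, formula \eqref{Mehler} gives
\[
\sum_{k\ge0}\frac{z^k}{k!}\varphi_{k+1}(x)\varphi_k(x')=\Big(\frac{x_+}{1+\tau z}-\frac{x_-}{1-\tau z}\Big)\frac{e^{-x_+^2/\mathsf a-x_-^2/\mathsf b}}{\sqrt{1-\tau^2z^2}} .
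\]
Multiply by $e^{tx}=e^{t(x_+-x_-)}$ and integrate over $x_->0$, with $dx\,dx'=2\,dx_+dx_-$. With $J=\int_0^\infty e^{-tu-u^2/\mathsf b}\,du$, we have
\begin{equation}\label{Jid}
\int_0^\infty u\,e^{-tu-u^2/\mathsf b}\,du=\frac{\mathsf b}2\,(1-tJ).
\end{equation}
Hence the second term contributes
\[
-Y\Big(\frac{tJ}{1-z}-\frac{1-tJ}{1+z}\Big).
\]
The two contributions add up to $2Y(1-tJ)/(1-z^2)$. By \eqref{Jid} and \eqref{Psi}, the even part of $1-tJ$ is $\Psi(\mathsf bt^2/4)$. Finally, $2Y\,\Psi(\mathsf bt^2/4)/(1-z^2)=\mathcal G(z,y)$. \hfill$\square$

\subsection{Proof of Proposition \ref{P1}}
Integrate both sides of \eqref{density} against a bounded continuous function. The results are real analytic in $\tau\in(-1,1)$; on the left this is because the density of $X$ is a Gaussian depending analytically on $\tau$. They are also continuous at $\tau=1$, since a GOE matrix almost surely has simple spectrum. So we may assume $0<\tau<1$. We use
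\begin{equation}\label{phirel}
(1+\tau)\varphi_k'=k\varphi_{k-1}-\varphi_{k+1},\qquad \beta_k:=\int_\R\varphi_{2k}=\sqrt{2\pi(1+\tau)}\,(2k-1)!!\,,
\end{equation}
the second identity being \eqref{phiLaplace} at $t=0$. For even $N$, writing $\int_0^x=\frac12\beta_{N/2-1}-\int_x^\infty$ turns \eqref{FN} into \eqref{density}. The case $N=1$ is immediate.

Let $N=2n+1\ge3$. We use Sinclair's Pfaffian formula \cite{Si07}, which applies to \eqref{model} as explained in \cite[Section 3]{FN08}. On the polynomials of degree less than $N$, enlarged by one extra vector $\mathbf e$, define a skew form by
\begin{gather*}
\langle P,Q\rangle_u=\iint (uwP)(x)\,(uwQ)(x')\sgn(x'-x)\,dx\,dx'+\langle P,Q\rangle_{\rm c},\\
\langle P,\mathbf e\rangle_u=\int (uwP)(x)\,dx .
\end{gather*}
Here $\langle\cdot,\cdot\rangle_{\rm c}$ is the contribution of the non-real eigenvalues and does not depend on $u$. The formula states that $\E\prod_ju(\lambda_j)$ is a constant times the Pfaffian of this form. By \cite[Theorem 1]{FN08}, the polynomials
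\[
\Pi_{2k}=H_{2k},\qquad \Pi_{2k+1}=H_{2k+1}-2kH_{2k-1}
\]
are skew orthogonal for $u=1$, with $\langle\Pi_{2k},\Pi_{2k+1}\rangle_1=\nu_k:=2\sqrt{2\pi}\,(1+\tau)(2k)!$.

Put $\widehat P(x)=\int\sgn(x'-x)(wP)(x')\,dx'$, with the conventions $\mathbf e(x)=0$ and $\widehat{\mathbf e}=1$. Take a basis made of mutually orthogonal pairs $(P,Q)$. Differentiating the logarithm of the Pfaffian at $u=1$ shows that $\rho_N$ is the sum over these pairs of $w\,(P\widehat Q-Q\widehat P)/\langle P,Q\rangle_1$. The pairs $(\Pi_{2k},\Pi_{2k+1})$ with $k<n$ give $\rho_{2n}$. For the last pair take $P=H_{2n}$ and
\[
Q=\mathbf e-\sum_{k<n}\frac{\beta_k}{\nu_k}\,\Pi_{2k+1}=\mathbf e-\frac{H_{2n-1}}{2\sqrt{1+\tau}\,(2n-2)!!},
\]
where the sum telescopes. This pair is orthogonal to the others, and $\langle P,Q\rangle_1=\beta_n$. Since $\widehat H_{2n}=-2\int_0^x\varphi_{2n}$ and $\widehat H_{2n-1}=2\int_x^\infty\varphi_{2n-1}$, we find
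\[
\rho_{2n+1}-\rho_{2n}=\frac{\varphi_{2n}}{\beta_n}-\frac{\varphi_{2n}\int_x^\infty\varphi_{2n-1}+\varphi_{2n-1}\int_0^x\varphi_{2n}}{\sqrt{2\pi}\,(1+\tau)(2n-1)!}.
\]
By \eqref{phirel}, $\int_0^x\varphi_{2n}=(2n-1)\int_0^x\varphi_{2n-2}-(1+\tau)\varphi_{2n-1}(x)$, and $\beta_n=\sqrt{1+\tau}\,2^{N/2}\Gamma(N/2)$. Adding \eqref{FN} for $\rho_{2n}$ gives \eqref{density}. \hfill$\square$

\section{Links between the large $N$ regimes}\label{S3}

\subsection{Fixed asymmetry}
From \eqref{PQ}, $\mathsf P_0=\mathsf Q_0=1$ and
\begin{gather*}
\mathsf P_1=-\frac{2\delta+1}{4\delta}\,s+\frac{3\delta}8\,\eta^2,\qquad \mathsf Q_1=-\frac s2+\frac{\delta}4\,\eta^2,\\
\mathsf P_2=\frac{s^3}{12}+\frac{4\delta+3}{32\delta^2}\,s^2+\frac{1-6\delta}{32}\,s\eta^2+\frac{23\delta^2}{384}\,\eta^4 .
\end{gather*}
Hence, in \eqref{moments},
\[
b_{1,p}=\frac{3\delta p}4-\frac14-\frac1{8\delta},\qquad c_{1,p}=\frac p4\big((2p-1)\delta-1\big).
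\]
At $p=0$ we obtain
\[
b_{1,0}=\frac{\tau-3}{8(1-\tau)},\qquad b_{2,0}=\frac{5\tau^2-14\tau-3}{128(1-\tau)^2},
\]
in agreement with \cite{BKLL23}. At $\tau=0$,
\[
b_{1,p}=\frac{3(2p-1)}8,\qquad b_{2,p}=\frac{(2p-1)(92p^2-144p+9)}{384}.
\]
For $p=1$ these are the values $\frac38$ and $-\frac{43}{384}$ of \cite{BF24}. Taking $f(x)=e^{\eta x}$ in \eqref{fixed} shows that the formal expansion of the moment generating function in \cite[Section 3]{BF24} is a true asymptotic expansion.

Lemma \ref{L1} also explains why the integer powers of $1/N$ in \eqref{BF} terminate. The $\mathsf Q_k$ arise from the residue of $\frac12e^sWg_3$, in which the coefficient of each power of $\eta$ is a polynomial in $1/N$. So for integers $p\ge0$,
\[
\sum_k\frac{c_{k,p}}{N^k}=\frac12\,\partial_\eta^{2p}\,\mathcal E_N\Big(\frac{\eta}{\sqrt N}\Big)\Big|_{\eta=0}.
\]
At $\tau=0$ this equals $\frac12\prod_{j=0}^{p-1}(1+2j/N)$.

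\subsection{Almost symmetric matrices}
In this subsection and the next, $f$ is smooth and each of its derivatives grows at most exponentially. Let $\kappa$ stay bounded. Then $\omega=\kappa/(4N^2)$, and the parity term is exponentially small. Theorem \ref{T1} with $m=2$ gives
\[
L_N(f)=N\int f\,d\mu_1^{\rm b}+\frac{f(1)+f(-1)}4-\frac1{2\pi}\int_{-1}^1f(x)\,\frac{e^{-\kappa(1-x^2)}}{\sqrt{1-x^2}}\,dx+{\rm O}\Big(\frac1N\Big).
\]
At $\kappa=0$ this is the classical correction to the semicircle law for the GOE \cite{Jo98}.

For $\tau=1-\alpha^2/N$ we have $\kappa=\alpha^2/(1-\alpha^2/(2N))$. Since $F_f^*/N$ is smooth in $\kappa$, $\omega$ and $1/N$, Taylor's formula turns \eqref{main} into an expansion in powers of $1/N$ to any order. With Corollary \ref{C1}, this supplies the expansions of the moments left open in \cite{By23}. For $f=1$ the constant term is
\[
\tfrac12-\tfrac12e^{-\alpha^2/2}\big(I_0(\tfrac{\alpha^2}2)+\alpha^2I_1(\tfrac{\alpha^2}2)\big).
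\]
This agrees with \cite[Theorem 2.1]{BKLL23}, which is now seen to hold for odd $N$ too.

\subsection{Almost antisymmetric matrices}
Let $\tau=-1+\alpha^2/N$ with $\alpha>0$ fixed. Then $\omega=\alpha^{-2}-1/(2N)$ and $\kappa=4N^2\omega$. Theorem \ref{T1} with $m=1$ gives
\begin{multline*}
L_N(f)=\frac{\alpha}{2\sqrt\pi}\int_{-1}^1\E f\Big(x+\frac{Z_1+Z_2}\alpha\Big)\,dx\\
+\int_\R\E f\Big(x+\frac{Z_1}\alpha\Big)\big(\mu^{\rm e}_1-(-1)^N\mu^{\rm p}_1\big)(dx)+{\rm O}\Big(\frac1N\Big),
\end{multline*}
where the measures are taken at $\omega=\alpha^{-2}$. The parity of $N$ is now visible at leading order. In particular,
\[
\E\mathcal N_\R=\frac\alpha{\sqrt\pi}+\frac12-\frac{(-1)^N}2\erfc(\alpha)+{\rm O}\Big(\frac1N\Big).
\]
As $\alpha\to0$, the main term tends to $0$ for even $N$ and to $1$ for odd $N$, the dimension of the kernel of a generic antisymmetric matrix. As $\alpha\to\infty$, it matches the terms $\sqrt{2N/(\pi\delta)}+\frac12$ of \eqref{moments}.

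\end{document}
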